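# A short proof of the group configuration theorem for generically stable types

Claude

*Autonomous unpublished manuscript*

## Introduction

Hrushovski's group configuration theorem [Hru86] recovers a type-definable homogeneous space from six elements of a stable structure. Wang [Wan24] showed that the ambient theory may be arbitrary, provided the type of the six elements is generically stable. This paper gives a simpler proof of Wang's theorem, including its control on parameters and its regular case.

The usual proof, in the stable case [Bou89, Pil96, Bay18] as well as in [Wan24], modifies the configuration several times to obtain definable bijections. It then shows by forking computations that germs of the form $f^{-1}f'$ are closed under generic composition. Finally, it builds the group and the space from this generic law by a group chunk construction; see [OGo26] for a recent account of that step. We replace these stages with three observations, which also shorten the proof for stable theories.

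1. Three automorphism groups attached to the configuration normalize each other. The points therefore have finite orbits under the group they generate, and this lets us make three points interdefinable simultaneously (Proposition 2.5).
2. The required group is the stabilizer of a type of germs. It is a group by definition, and a one-line computation shows that it is type-definable (Proposition 3.2). No generic group law is needed.
3. The points of the space are germs of evaluation maps, on which the group acts by precomposition (Proposition 3.4).

Section 1 proves the general properties of generically stable types that we use. Section 2 states the theorem and carries out the first step, and Section 3 constructs the group and the space. Beyond elementary model theory, the proof relies only on the basic properties of generically stable types in [PT11, Proposition 2.1].

Throughout, $T=T^{eq}$ is a complete theory in a language $\mathcal L$, with $|\mathcal L|$ infinite, and $\mathbb U$ is a monster model. Parameter sets and other models are small, and a *global* type is a complete type over $\mathbb U$. Finite tuples and codes of finite sets count as elements. Definable maps may be partial.

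## 1. Generically stable types and germs

### 1.1 Independence

**Definition 1.1.** An $A$-invariant global type $p$ is *generically stable* if every formula of $p$ holds for all but finitely many terms of a Morley sequence $(a_n)_{n<\omega}$ of $p$ over $A$.

All such sequences are conjugate over $A$, and a Morley sequence over a larger set is also one over $A$. So the definition depends neither on the sequence nor on $A$. It agrees with the one in [PT11, Wan24], by [PT11, Proposition 2.1(i)]. It follows directly from the definition that the image $\varphi_*p$ of a generically stable type under a definable map is generically stable.

**Fact 1.2** ([PT11, Proposition 2.1]). *Let $p$ be generically stable and $A$-invariant. Then $p$ is $A$-definable, and its Morley sequences over $A$ are totally indiscernible over $A$. Moreover, $p$ is the only global nonforking extension of $p|_A$, and hence its only $A$-invariant global extension.*

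We call the last property *stationarity*. Write $a\downarrow_A D$ if $a$ realizes $p|_{AD}$ for some $A$-invariant generically stable type $p$. In that case we say that $\mathrm{tp}(a/A)$ is generically stable. By stationarity it determines $p$, which we call the *global type of $a$ over $A$*, and $\downarrow$ is ordinary nonforking. The canonical base of $p$ is denoted $\mathrm{Cb}(a/A)$. Stationarity also gives *transitivity*: for $A\subseteq A'\subseteq D$,
$$a\downarrow_A D\iff a\downarrow_A A'\ \text{ and }\ a\downarrow_{A'}D .$$

The next lemma collects known properties; compare the preliminaries of [Wan24]. Point 4 is [ACP14, Lemma 2.1], and our proof of it is a variant of the one given there.

**Lemma 1.3.**

1. *(Symmetry) If $a\downarrow_A b$ and $\mathrm{tp}(b/A)$ is generically stable, then $b\downarrow_A a$.*
2. *(Closure) If $a\downarrow_A D$ and $b\in\mathrm{acl}(Aa)$, then $b\downarrow_{\mathrm{acl}(A)}\mathrm{acl}(AD)$.*
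3. *(Intersection) If $a\downarrow_A D$, then $\mathrm{acl}(Aa)\cap\mathrm{acl}(AD)=\mathrm{acl}(A)$.*
4. *(Descent) If $ab\downarrow_A D$ and $b\in\mathrm{acl}(ADa)$, then $b\in\mathrm{acl}(Aa)$. The same holds with $\mathrm{dcl}$ in place of $\mathrm{acl}$.*

*Proof.* 1. Let $p,q$ be the global types of $a,b$ over $A$, and let $\theta(x,y)$ be a formula over $A$ with $\theta(a,y)\in q$. Take a Morley sequence $(b_n)$ of $q$ over $A$, and let $a'$ realize $p$ over $A$ and this sequence. Then $\theta(a',y)\in q$, so $\theta(a',b_n)$ holds for some $n$. Since $a'b_n\equiv_A ab$, the formula $\theta(a,b)$ holds.

2\. Let $p$ be the global type of $a$ over $A$. The extensions of $p|_{AD}$ to $\mathrm{acl}(AD)$ are conjugate over $AD$, so by invariance $a\models p|_{\mathrm{acl}(AD)}$. Hence there is a global type $q(x,y)$ containing $p(x)\cup\mathrm{tp}(ab/\mathrm{acl}(AD))$.

Since $b\in\mathrm{acl}(Aa)$, the partial type $p(x)\cup\mathrm{tp}(ab/A)$ has finitely many global completions. Choose $\theta\in q$ which makes $y$ algebraic over $x$ and is such that $p\cup\{\theta\}\vdash q$. For every formula $\psi(x,y)$ with parameters,
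$$\psi\in q\iff \forall y\,(\theta(x,y)\to\psi(x,y))\in p .$$
So $q$ is definable. It has finitely many conjugates over $A$, so it is definable over $\mathrm{acl}(A)$.

Let $(a_nb_n)$ be a Morley sequence of $q$ over $\mathrm{acl}(A)$ and the parameters of $\theta$. All its terms satisfy $\theta$, and $(a_n)$ is a Morley sequence of $p$. By the equivalence above, each $\psi\in q$ holds for almost all terms. Thus $q$ is generically stable, and so is its restriction to $y$.

3\. If $b$ lies in the intersection, closure gives $b\downarrow_{\mathrm{acl}(A)}b$. So an $\mathrm{acl}(A)$-invariant type contains the formula $y=b$, and $b\in\mathrm{acl}(A)$.

4\. Let $q$ be the global type of $ab$ over $A$, and let $\theta(x,y)\in q$ have at most $k$ solutions $y$ for every $x$. It suffices to show that $b$ has at most $k$ conjugates over $Aa$. Suppose it has more.

Take a Morley sequence $(a_ib_i)_{i<n}$ of $q$ over $A$. Fix $i$, and let $d$ list the other terms. By total indiscernibility, $d$ is a Morley sequence of $q$ over $Aa_ib_i$. Choose distinct conjugates $b^0,\dots,b^k$ of $b_i$ over $Aa_i$, and a Morley sequence $d'$ of $q$ over $Aa_ib^0\dots b^k$ of length $n-1$. Then $d'a_ib^j\equiv_A da_ib_i$ for all $j$, so $b_i$ has more than $k$ conjugates over $Aa_id$. One of them fails $\theta(a_i,y)$, and substituting it for $b_i$ does not change the type of the sequence over $A$.

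Doing this for each $i$ in turn gives a Morley sequence of length $n$ in which every term fails $\theta$. By compactness there is an infinite one, contradicting generic stability. ∎

### 1.2 Germs

Let $p$ be a $C$-definable global type. Two definable maps $\varphi,\psi$ whose domains belong to $p$ have the same *germ* at $p$ if $p\vdash\varphi(x)=\psi(x)$. On a $C$-definable family of maps this is a $C$-definable equivalence relation, so the germs of the family form a $C$-definable set. Any two families lie in a third, and we identify germs along the resulting $C$-definable injections.

Let $q$ be another $C$-definable global type. An *arrow* $p\to q$ is the germ at $p$ of a definable injection $\varphi$ with $\varphi_*p=q$. Arrows are composed and inverted through their representatives, and they form a groupoid. Composites and inverses of members of $C$-definable families of injections again form such families. So, on arrows taken from given families, the groupoid operations are restrictions of $C$-definable maps.

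The last assertion of the following lemma is the strong germ property of [ACP14, Theorem 2.2], deduced from descent as in that paper.

**Lemma 1.4.** *Let $C\subseteq B$. Suppose that $a\downarrow_C B$ and $a'\downarrow_C B$, with global types $p$ and $p'$. Let $\varphi$ be a $B$-definable injection with $\varphi(a)=a'$, and let $f$ be its germ at $p$. Then $f$ is an arrow $p\to p'$, it is interdefinable over $C$ with $\mathrm{Cb}(aa'/B)$, and it has a $Cf$-definable injective representative.*

*Proof.* By stationarity, $\varphi_*p=p'$. The global type of $aa'$ over $B$ is $(\mathrm{id},\varphi)_*p$. An automorphism over $C$ fixes this type if and only if it fixes $f$, which proves the second assertion.

In particular $aa'\downarrow_{Cf}B$, so by descent $a$ and $a'$ are interdefinable over $Cf$. Take a $Cf$-definable injection sending $a$ to $a'$. It is $B$-definable and agrees with $\varphi$ at $a\models p|_B$, so its germ is $f$. ∎

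## 2. The group configuration theorem

### 2.1 Configurations and generic types

Fix a model $M$, and write $a\sim a'$ when $\mathrm{acl}(Ma)=\mathrm{acl}(Ma')$. Two sextuples are *equivalent* over $M$ if their corresponding entries are related by $\sim$. The *lines* of a sextuple $(a_1,a_2,a_3,b_1,b_2,b_3)$ are
$$\{b_1,b_2,b_3\},\qquad\{b_1,a_2,a_3\},\qquad\{a_1,b_2,a_3\},\qquad\{a_1,a_2,b_3\}.$$

**Definition 2.1.** The sextuple is a *generically stable group configuration* over $M$ if the following hold whenever $\{i,j,k\}=\{1,2,3\}$.

- (G1) Its type over $M$ is generically stable.
- (G2) Any three points $\alpha,\beta,\gamma$ not on a line satisfy $\alpha\beta\downarrow_M\gamma$ and $\alpha\downarrow_M\beta\gamma$.
- (G3) $b_i\in\mathrm{acl}(Mb_jb_k)$ and $a_i\in\mathrm{acl}(Ma_jb_k)$.
- (G4) $b_i$ is interalgebraic over $M$ with $\mathrm{Cb}(a_ja_k/\mathrm{acl}(Mb_i))$.

It is *regular* if, in addition, $b_i\in\mathrm{acl}(Ma_ja_k)$ for all such $i,j,k$.

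The type in (G4) is generically stable by closure, because $a_j\downarrow_M b_i$. In [Wan24], (G2) is phrased as $M$-definability of $\mathrm{tp}(\alpha\beta/M\gamma)$ and $\mathrm{tp}(\alpha/M\beta\gamma)$, which is the same condition by stationarity. Note that (G2) makes any two points independent over $M$.

**Lemma 2.2.** *A sextuple equivalent to a generically stable group configuration over $M$ is itself one.*

*Proof.* Closure preserves (G1) and (G2), and (G3) is clear. For (G4), put $E=\mathrm{acl}(Mb_i)$ and $w=a_ja_k$, and let $w'$ be the corresponding pair of the new sextuple. Let $E_0=\mathrm{acl}(M\,\mathrm{Cb}(w'/E))\subseteq E$. Then $w'\downarrow_{E_0}E$, so $w\downarrow_{E_0}E$ by closure. Hence $\mathrm{Cb}(w/E)\subseteq E_0$, and $E_0=E$. ∎

**Definition 2.3.** Let a type-definable group $\Gamma$ act on a type-definable set $X$, with relatively definable group law and action. A definable type on $X$ is *generic* if its stabilizer has bounded index in $\Gamma$. The space $X$ is *connected* if some definable global type on $X$ is fixed by all of $\Gamma$. These terms apply to $\Gamma$ itself through left translation.

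### 2.2 The statement

**Theorem 2.4** (Wang). *Let $M$ be $|\mathcal L|^+$-saturated, and let $(a_1,a_2,a_3,b_1,b_2,b_3)$ be a generically stable group configuration over $M$. Let $C_0$ be the canonical base of its type over $M$. For $i=1,2,3$, let $b_i'\in M$ realize $\mathrm{tp}(b_i/C_0)$, and put $C=\mathrm{acl}(C_0b_1'b_2'b_3')$.*

*Then there are a connected $C$-type-definable group $\Gamma$, a connected $C$-type-definable space $X$ with a transitive and faithful $C$-definable action of $\Gamma$, and elements $\gamma_1,\gamma_2\in\Gamma$ and $x\in X$, generic over $M$, such that*
$$(\gamma_2\gamma_1x,\ \ x,\ \ \gamma_1x,\ \ \gamma_1,\ \ \gamma_2,\ \ \gamma_2\gamma_1)$$
*is a generically stable group configuration over $M$, equivalent over $M$ to the given one. If the given configuration is regular, the action can be taken to be free and transitive.*

Since $|C_0|\le|\mathcal L|$, we may choose $b_1'b_2'b_3'\equiv_{C_0}b_1b_2b_3$ in $M$. This choice gives the theorem as stated in [Wan24].

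The plan of passing first to definable bijections and then to their germs is Hrushovski's. Two devices in the next subsection also come from the classical proof: copying the configuration over one of its lines, and coding finite sets of conjugates. The normality argument replaces the successive modifications made there.

We keep the notation of the theorem for the rest of the paper, and put
$$B=\mathrm{acl}(Cb_1b_2b_3),\qquad A_i=\mathrm{acl}(Ca_i).$$
The configuration is independent from $M$ over $C_0$. So (G2) holds over $C_0$ by transitivity, and (G3) holds over $C_0$ by descent. Also $|C|\le|\mathcal L|$, so every type over $C$ is realized in $M$.

### 2.3 From interalgebraicity to interdefinability

**Proposition 2.5.** *There are $c_1,c_2,c_3$, pairwise interdefinable over $B$, such that $\mathrm{acl}(Cc_i)=A_i$ for each $i$.*

*Proof.* Let $\Sigma_j=\mathrm{Aut}(\mathbb U/BA_j)$.

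**Claim.** *Each $\Sigma_j$ stabilizes each $A_i$ setwise.*

*Proof.* We may assume $i\ne j$. Let $k$ be the third index. Since $b_j\downarrow_{C_0a_i}b_k$, the sets $\mathrm{acl}(C_0a_ib_k)$ and $\mathrm{acl}(C_0a_ib_j)$ intersect in $\mathrm{acl}(C_0a_i)$. By (G3), this reads
$$\mathrm{acl}(C_0a_i)=\mathrm{acl}(C_0a_jb_k)\cap\mathrm{acl}(C_0a_kb_j).\tag{1}$$

By (G2), closure and transitivity, $a_ia_jb_k\downarrow_{C_0}Mb_i$. As $b_i'\in M$ and $b_i'\equiv_{C_0}b_i$, invariance gives an automorphism $\tau$ over $C_0a_ia_jb_k$ with $\tau(b_i)=b_i'$. By (G3),
$$\tau(a_k)\in\mathrm{acl}(C_0b_i'a_j)\subseteq A_j,\qquad \tau(b_j)\in\mathrm{acl}(C_0b_i'b_k)\subseteq B .$$
Applying $\tau$ to (1), we get
$$\mathrm{acl}(C_0a_i)=\mathrm{acl}(C_0a_jb_k)\cap\mathrm{acl}(C_0\,\tau(a_k)\,\tau(b_j)).$$
The group $\Sigma_j$ fixes $C$ pointwise, as well as the four elements named on the right. So it stabilizes $\mathrm{acl}(C_0a_i)$, and hence $A_i$. ∎

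By the claim, the groups $\Sigma_j$ normalize each other, so $\Sigma=\Sigma_1\Sigma_2\Sigma_3$ is a group. By (G3), the set $N=\mathrm{acl}(BA_j)$ does not depend on $j$. Each $\Sigma_j$ acts on $N$ with finite orbits, and therefore so does their product $\Sigma$.

Let $t_i$ code the finite orbit $\Sigma a_i\subseteq A_i$. Then $\mathrm{acl}(Ct_i)=A_i$. The tuple $t=t_1t_2t_3$ is fixed by $\Sigma_i$, so $t\in\mathrm{dcl}(Be_i)$ for some $e_i\in A_i$. Let $E_i$ be the set of conjugates of $e_i$ over $Bt$. It is a finite subset of $A_i$, because $A_i=\mathrm{acl}(Ct_i)$.

Let $c_i$ consist of $t_i$ and the code of $E_i$. Then $\mathrm{acl}(Cc_i)=A_i$ and $c_i\in\mathrm{dcl}(Bt)$. Conversely, a $B$-definable map sending $e_i$ to $t$ sends every element of $E_i$ to $t$, so $t\in\mathrm{dcl}(Bc_i)$. Thus each $c_i$ is interdefinable with $t$ over $B$. ∎

## 3. Constructing the group as a stabilizer

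### 3.1 A triangle of germs

By Lemma 2.2, $(c_1,c_2,c_3,b_1,b_2,b_3)$ is a generically stable group configuration over $M$. From $a_i\downarrow_C M$ and $a_i\downarrow_M b_1b_2$, transitivity and closure give
$$c_i\downarrow_C MB.\tag{2}$$
Let $p_i$ be the global type of $c_i$ over $C$. Choose $B$-definable injections sending $c_2$ to $c_3$ and $c_3$ to $c_1$. By Lemma 1.4, these maps and their composite define arrows
$$f:p_2\to p_3,\qquad g:p_3\to p_1,\qquad h=gf:p_2\to p_1 .$$

**Lemma 3.1.** *We have $f\sim b_1$, $g\sim b_2$ and $h\sim b_3$.*

*Proof.* The element $c_3$ is algebraic over $Bc_2$, and also over $Mb_1c_2$. By (2) and closure, $c_2c_3$ is independent from $\mathrm{acl}(MB)$ both over $B$ and over $\mathrm{acl}(Mb_1)$. So it has the same global type over these two sets, and
$$\mathrm{Cb}(c_2c_3/B)=\mathrm{Cb}(c_2c_3/\mathrm{acl}(Mb_1)).$$
Lemma 1.4 and (G4) now give $f\sim b_1$. The same argument applies to $g$ and $h$. ∎

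In particular, $f,g,h$ are pairwise independent over $M$. They lie in $B$, so by closure each is independent from $M$ over $C$. Let $F,G,H$ be their global types over $C$.

Composition with a fixed arrow is a definable map, so it can be applied to types of arrows. For instance, $gF$ denotes the image of $F$ under $u\mapsto gu$. Since $f\models F|_{Mg}$ and $gf\models H|_{Mg}$, stationarity gives $gF=H$. Likewise $Gf=H$. The three types are $C$-invariant, so
$$g'F=H=Gf'\qquad\text{for all } f'\models F|_C\text{ and }g'\models G|_C.\tag{3}$$
Fix $f_0\models F|_C$ and $g_0\models G|_C$ in $M$.

### 3.2 The group

Define
$$\Gamma=\{\gamma:p_2\to p_2\ \mid\ F\gamma=F\}.$$
This is a stabilizer, hence a subgroup of the group of all arrows $p_2\to p_2$.

The use of a stabilizer is modelled on the argument for three pairwise independent elements of a stable group [Zie06], with the groupoid of germs in place of an ambient group. Groups of germs and stabilizers also appear in the group chunk theorem of [HR19, Section 3].

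**Proposition 3.2.** *We have $\Gamma=\{u^{-1}v\mid u,v\models F|_C\}$, so $\Gamma$ is a $C$-type-definable group. The type $K=f_0^{-1}F$ is an $M$-definable generically stable type on $\Gamma$, fixed by left and right translations. In particular, $\Gamma$ is connected.*

*Proof.* If $u,v\models F|_C$, then (3) gives
$$Fu^{-1}v=g^{-1}Hu^{-1}v=g^{-1}Gv=g^{-1}H=F,$$
so $u^{-1}v\in\Gamma$. Conversely, let $\gamma\in\Gamma$ and $u\models F|_{C\gamma}$. Then $u\gamma\models F|_C$ and $\gamma=u^{-1}(u\gamma)$. So $\Gamma$ is the image of a $C$-type-definable set under a $C$-definable map. Its law is relatively $C$-definable by Section 1.2.

The type $K$ is an $M$-definable image of $F$. It concentrates on $\Gamma$ by the first part, and it is right invariant by the definition of $\Gamma$.

For left invariance we argue as in [PT11, Lemma 2.1]. Let $(k,l)$ be a Morley sequence of $K$ over any $D\supseteq M$. By symmetry and right invariance, both $kl^{-1}$ and its inverse $lk^{-1}$ realize $K|_D$. So $K^{-1}=K$, and $\gamma K=(K\gamma^{-1})^{-1}=K$ for all $\gamma\in\Gamma$. ∎

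### 3.3 The space

For $\gamma\in\Gamma$, the map $u\mapsto u\gamma$ preserves $F$. So $\Gamma$ acts on the left on the germs at $F$ of definable maps, by the rule
$$(\gamma\cdot\xi)(u)=\xi(u\gamma).$$
The space $X$ will be one orbit of this action.

By Lemma 1.4 and conjugation over $C$, there is a $C$-definable family of injections $(\varphi_u)$ such that $\varphi_u$ represents $u$ for every $u\models F|_C$. For $c\models p_2|_C$, let
$$\hat c=\text{the germ at $F$ of the map }u\mapsto\varphi_u(c).$$
This map is defined at $F$: if $u\models F|_{Cc}$, then $c\models p_2|_{Cu}$ by symmetry. The map $c\mapsto\hat c$ is $C$-definable, and it is injective because the $\varphi_u$ are.

**Lemma 3.3.** *Let $\gamma\in\Gamma$ have a representative $\psi$ defined over $D\supseteq C$, and let $c\models p_2|_D$. Then $\gamma\cdot\hat c=\widehat{\psi(c)}$.*

*Proof.* Let $u\models F|_{Dc}$. By symmetry, $c\models p_2|_{Du}$. The maps $\varphi_{u\gamma}$ and $\varphi_u\circ\psi$ are $Du$-definable and have the same germ at $p_2$. Hence $\varphi_{u\gamma}(c)=\varphi_u(\psi(c))$. As $u\models F|_{Dc}$, this is the required equality of germs. ∎

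Put $x=\widehat{c_2}$ and $X=\Gamma\cdot x$. Let $q$ be the global type of $x$ over $C$, that is, the image of $p_2$ under $c\mapsto\hat c$.

Fix $M$-definable injective representatives of $f_0$ and $g_0$, and denote them by the same letters. Put $\gamma_1=f_0^{-1}f\in\Gamma$. By (2) and Lemma 3.3 with $D=MB$,
$$\gamma_1x=\widehat{f_0^{-1}(c_3)}.\tag{4}$$

**Proposition 3.4.** *The set $X$ is $C$-type-definable, and the action of $\Gamma$ on it is $C$-definable, transitive and faithful. The type $q$ concentrates on $X$ and is fixed by $\Gamma$. In particular, $X$ is connected and $x$ is generic over $M$.*

*Proof.* Since $c_3\models p_3|_{Mc_2}$, equation (4) shows that $\gamma_1x\models q|_{Mx}$. So if $y\models q|_C$ and $z\models q|_{Cy}$, then $(y,z)\equiv_C(x,\gamma_1x)$, and $y$ and $z$ lie in the same orbit. For any $y\models q|_C$, choosing $z\models q|_{Cxy}$ now shows that $y\in X$. Therefore
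$$X=\{\gamma\cdot\hat c\mid\gamma\in\Gamma,\ c\models p_2|_C\}.$$
Here $\gamma\cdot\hat c$ is the germ of $u\mapsto\varphi_{u\gamma}(c)$, which is a $C$-definable function of $(\gamma,c)$. So $X$ and the graph of the action are $C$-type-definable. By compactness, the action is relatively $C$-definable. It is transitive because $X$ is an orbit.

Let $\gamma,\psi,D,c$ be as in Lemma 3.3. Since $\psi(c)\models p_2|_D$ and $D$ can be arbitrarily large, $\gamma$ fixes $q$. If $\gamma$ fixes $X$ pointwise, then $\widehat{\psi(c)}=\hat c$. So $\psi(c)=c$, which means that $\gamma=1$. ∎

### 3.4 Conclusion of the proof

The choice of elements below, and their lifting to $\Gamma$ in the regular case, follow [Wan24].

*Proof of Theorem 2.4.* Put $\gamma_2=f_0^{-1}g_0^{-1}gf_0$. By (3),
$$f_0^{-1}g_0^{-1}Gf_0=f_0^{-1}g_0^{-1}H=f_0^{-1}F=K.$$
So $\gamma_1$ and $\gamma_2$ both realize $K|_M$. In particular they belong to $\Gamma$ and are generic over $M$. Moreover,
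$$\gamma_2\gamma_1=f_0^{-1}g_0^{-1}h,\qquad \gamma_2\gamma_1x=\widehat{f_0^{-1}g_0^{-1}(c_1)},$$
where the second equality is Lemma 3.3 with $D=MB$. Together with (4), this shows that the sextuples
$$(\gamma_2\gamma_1x,\ x,\ \gamma_1x,\ \gamma_1,\ \gamma_2,\ \gamma_2\gamma_1)\qquad\text{and}\qquad(c_1,\ c_2,\ c_3,\ f,\ g,\ h)$$
are interdefinable over $M$, entry by entry. The second is equivalent to the given configuration by Proposition 2.5 and Lemma 3.1. Hence so is the first, and by Lemma 2.2 it is a generically stable group configuration. Propositions 3.2 and 3.4 give the required properties of $\Gamma$ and $X$.

Now suppose that the given configuration is regular.

**Claim.** *The stabilizer of $x$ in $\Gamma$ is finite.*

*Proof.* We have $\gamma_1\models K|_{Mx}$. By regularity, $\gamma_1$ has a finite number $n$ of conjugates over $M\cup\{x,\gamma_1x\}$. Let $S$ be a finite subset of the stabilizer, and let $k\models K|_{MxS}$. For each $s\in S$, we have $ks\models K|_{Mx}$ and $ksx=kx$. So $(ks,kx)\equiv_{Mx}(\gamma_1,\gamma_1x)$ for all $s\in S$, and $|S|\le n$. ∎

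Choose $x_0\in X(M)$ and $\delta\in\Gamma$ with $\delta x_0=x$. By the claim, the $M$-definable map $\gamma\mapsto\gamma x_0$ has finite fibres, so $\gamma\sim\gamma x_0$ for every $\gamma\in\Gamma$. Hence
$$(\gamma_2\gamma_1\delta,\ \delta,\ \gamma_1\delta,\ \gamma_1,\ \gamma_2,\ \gamma_2\gamma_1)$$
is equivalent to the given configuration, and is a generically stable group configuration by Lemma 2.2.

It remains to see that $\delta$ is generic. Since $\gamma_1\downarrow_M\delta$, right invariance gives $\gamma_1\delta\models K|_M$. Since $\gamma_1\delta\downarrow_M\gamma_1$, left invariance then gives $\delta=\gamma_1^{-1}(\gamma_1\delta)\models K|_M$. We may therefore replace $(X,x)$ with $(\Gamma,\delta)$, and the action by left translation is free and transitive. ∎
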